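\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Uniform transversality of pseudo-holomorphic curves of bounded characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent Abstract.
We prove the multijet transversality theorem and Whitney's theorems for pseudo-holomorphic maps of bordered Riemann surfaces. The maps need no boundary regularity, and the approximation is uniform on the whole open surface. For integrable structures the hypothesis is bounded Nevanlinna characteristic, and it is sharp. For general structures it is uniformly bounded characteristic, and we show that bounded characteristic does not suffice.

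\medskip
\noindent MSC: 32Q65, 32H02, 30H80.

\noindent Key words: almost complex structure, transversality, immersion, bounded characteristic, generalized holomorphic vector.

\section{Introduction}

The theorems of Thom and Whitney (see \cite{GG}) put a smooth map in general position by a perturbation that is uniformly small on the whole source, compact or not. Their holomorphic counterparts give less control. Kaliman and Zaidenberg \cite{KZ} obtain jet transversality on a relatively compact part of a Stein manifold. Forstneri\v c \cite{Fo} obtains it globally for flexible targets, with approximation on compact sets. For a fixed almost complex structure, McDuff \cite{MD} removes singular points locally in complex dimension 2, and Kruglikov \cite{Kr} approximates a disc by injective discs of smaller radius in dimension at least 3. Sukhov and Tumanov \cite{ST} prove the jet transversality and immersion theorems for discs of class $C^m(\overline\D)$, $m\ge0$, where $\D$ is the unit disc. Drinovec Drnov\v sek and Kuzman \cite{DK} obtain immersions with interpolation at two points.

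In this paper we replace boundary regularity by a growth condition, and we do not shrink the source. A \emph{bordered Riemann surface} $X$ is a smoothly bounded, relatively compact domain in an open Riemann surface. Let $G$ be its Green function, and let $(M,J)$ be an almost complex manifold with a Riemannian metric. For a $J$-holomorphic curve $f:X\to M$ with relatively compact image, put
$$
T_f(x)=\int_X G(x,y)\,|df(y)|^2\,dA(y).
$$
For $X=\D$, the number $T_f(0)$ is a multiple of the Ahlfors--Shimizu characteristic at radius 1. The curve has \emph{bounded characteristic} if $T_f\not\equiv\infty$. Following Yamashita \cite{Ya}, we say that it has \emph{uniformly bounded characteristic} if $\sup_XT_f<\infty$. Neither condition depends on the metric. We call $f$ \emph{admissible} if its image is relatively compact and one of the following holds:
\begin{itemize}
\item[(A)] $f$ has uniformly bounded characteristic;
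\item[(B)] $J$ is integrable and $f$ has bounded characteristic.
\end{itemize}

\begin{theorem}\label{Whitney}
Let $(M,J)$ be a $C^\infty$ almost complex manifold, $\dim_\C M=n\ge2$. Let $X$ be a bordered Riemann surface and let $f_0:X\to M$ be an admissible $J$-holomorphic curve. For every $\eps>0$ there is a $J$-holomorphic immersion $f:X\to M$ with
$$
\sup_X\dist(f,f_0)<\eps .
$$
It can be chosen injective if $n\ge3$, and with transverse double points as its only self-intersections if $n=2$. Moreover, $f$ is joined to $f_0$ by a path of admissible curves that satisfy the same estimate, continuous in the uniform topology.
\end{theorem}

Condition (A) holds for all curves continuous on $\overline X$. Among curves with relatively compact image, it holds for those of finite area, and for all of them if $M$ carries a strictly plurisubharmonic function (Lemma \ref{examples}). Admissible curves can be very irregular at the boundary. For a disc in a complex torus, (A) means that its lift is in BMOA, and (B) that the lift is in $H^2$.

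Theorem \ref{Whitney} contains the immersion theorem of \cite{ST}. Indeed, for $f_0\in C^m(\overline\D)$ one applies it to $f_0(rz)$, $r<1$, on a slightly larger disc.

We derive Theorem \ref{Whitney} from a transversality theorem. As in \cite{ST}, let $J^k(X,M)$ be the manifold of $k$-jets that satisfy the Cauchy--Riemann equations formally. Let $X^{(s)}$ be the set of $s$-tuples of distinct points of $X$, and let $J^k_s(X,M)$ be the part of $J^k(X,M)^s$ over $X^{(s)}$. A curve $f$ has the multijet extension $j^k_sf:X^{(s)}\to J^k_s(X,M)$. Let $\cM$ be the space of admissible curves with the topology of uniform convergence on $X$. It is completely metrizable.

\begin{theorem}\label{Thom}
Let $(M,J)$ be a $C^\infty$ almost complex manifold and $X$ a bordered Riemann surface. Let $S$ be a locally closed $C^\infty$ real submanifold of $J^k_s(X,M)$, $k\ge0$, $s\ge1$. Then the curves $f$ for which $j^k_sf$ is transverse to $S$ form a residual, hence dense, subset of $\cM$.
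\end{theorem}

The deformation theory of large discs in \cite{IR,ST,BK} uses H\"older spaces or $W^{1,p}$, $p>2$, where the lower order terms of the linearized equation are compact perturbations. For integrable $J$, Forstneri\v c \cite{Fo2} treats maps continuous up to the boundary, and Du, Guo and Xie \cite{DGX} use corona estimates to deform discs in Fano manifolds. In our setting Fredholm theory is not available. We replace it by an extension of Wolff's theorem on bounded solutions of the $\bar\partial$-equation (see \cite[Ch.~VIII]{Ga}) to real linear systems with large coefficients. This gives no linear right inverse, so our families of curves are smooth in the parameter only asymptotically. We compensate by using Yomdin's quantitative Sard theorem \cite{Yo}.

One would like to assume only bounded characteristic for every $J$. Our last result shows that this is the exact condition for integrable structures, and that the theorem is false under it in general.

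\begin{theorem}\label{sharp}
Let $n\ge2$.
\begin{itemize}
\item[(i)] Let $\Sigma$ be a compact Riemann surface of genus at least $2$, and let $F:X\to\Sigma$ be a holomorphic map with a critical point. The curve $(F,\dots,F):X\to\Sigma^n$ is a uniform limit of holomorphic immersions if and only if it has bounded characteristic.
\item[(ii)] There are a compact $C^\infty$ almost complex manifold $(M,J)$, $\dim_\C M=n$, and a $J$-holomorphic disc of bounded characteristic in $M$ that is not a uniform limit of $J$-holomorphic immersions.
\end{itemize}
\end{theorem}

Part (ii) is related to Rosay's discovery \cite{Ro} that a $J$-holomorphic curve need not be a logarithmic pole of any plurisubharmonic function. We do not determine a necessary and sufficient growth condition for non-integrable structures.

\section{Characteristic of $J$-holomorphic curves}

By \cite{GN}, there is a holomorphic function $z$ without critical points near $\overline X$. We use it as a local coordinate everywhere; lengths and areas refer to it. We write $\Delta=\partial_z\partial_{\bar z}$ and $G[\kappa]=\int G(\cdot,y)\kappa(y)\,dA(y)$, normalized by $\Delta G[\kappa]=-\kappa$. By the Riesz decomposition, for subharmonic $\varphi\not\equiv-\infty$,
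\begin{equation}\label{Riesz}
\varphi\le0,\quad \Delta\varphi\ge\kappa\ge0\qquad\Longrightarrow\qquad G[\kappa]\le-\varphi .
\end{equation}

Embed $M$ properly in $\R^N$ and take $T_f=G[|f_z|^2]$. We use three standard facts about $J$-holomorphic curves with values in a fixed compact set (see \cite{MS,Si}).
\begin{itemize}
\item Differentiation of the Cauchy--Riemann equations gives $|\Delta f|\le C|f_z|^2$.
\item Curves uniformly close to a given one are bounded, with all derivatives, on compact sets. In particular, uniform convergence implies $C^\infty_{\rm loc}$ convergence.
\item The mean value inequality holds: if $\int|f_z|^2$ over a disc of radius $t$ is less than a certain positive constant, then $|f_z|\le C/t$ on the concentric disc of radius $t/2$.
\end{itemize}

\begin{lemma}\label{examples}
Let $f$ be a $J$-holomorphic curve with values in a compact set $Y\subset M$.
\begin{itemize}
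\item[(i)] There are $\delta,C>0$, depending on $Y$, such that $T_f\le C(1+T_g)$ for every $J$-holomorphic $g:X\to Y$ with $|f-g|\le\delta$. In particular, $\cM$ is complete in the metric $\sup|f-g|$.
\item[(ii)] The function $T_f$ is bounded if $f$ is continuous on $\overline X$, or $f$ has finite area, or there is a strictly plurisubharmonic function near $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g:X\to\R^N$ is smooth, $|f-g|\le\delta$, and $\delta$ is small, then
$$
\Delta|f-g|^2\ge\tfrac12|f_z|^2-\kappa,\qquad \kappa=2|g_z|^2+2\delta|\Delta g| .
$$
By (\ref{Riesz}), $T_f\le2\delta^2+2G[\kappa]$. This proves (i). Taking $g$ smooth on $\overline X$ proves the first case of (ii). If the area is finite, then $|f_z|\le C/\dist(\cdot,bX)$ by the mean value inequality, and we use the bound $G(x,y)\le C+C\log^+(\dist(x,bX)/\dist(x,y))$. In the last case we apply (\ref{Riesz}) to the composition of the plurisubharmonic function with $f$.
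\end{proof}

We introduce two Banach spaces. The space $\cB$ consists of the functions $w\in W^{1,2}_{\rm loc}(X)$ with $\Delta w\in L^1_{\rm loc}$, and the space $\cC$ of the functions $g\in L^2_{\rm loc}(X)$ with $g_z\in L^1_{\rm loc}$, for which the respective norms
\begin{align*}
\|w\|_\cB&=\|w\|_\infty+\|G[|\nabla w|^2]\|_\infty^{1/2}+\|G[|\Delta w|]\|_\infty,\\
\|g\|_\cC&=\|G[|g|^2]\|_\infty^{1/2}+\|G[|g_z|]\|_\infty
\end{align*}
are finite. The product and chain rules hold for these functions, as one sees by mollifying. By the Cauchy--Schwarz inequality, $\cB$ is an algebra, $\cC$ is a $\cB$-module, and $\partial_{\bar z}:\cB\to\cC$ is bounded. For a smooth function $\Phi$ we have $\|\Phi(w)\|_\cB\le C\|\Phi\|_{C^2}(1+\|w\|_\cB)^2$. Applying this to the remainders in Taylor's formula shows that $w\mapsto\Phi(w)$ is a $C^\infty$ map into $\cB$. Condition (A) says precisely that $f\in\cB^N$.

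\section{Bounded generalized holomorphic vectors}

Let $B_1,B_2$ be $m\times m$ matrices with entries in $\cC$, and put
\begin{equation}\label{L}
Lw=w_{\bar z}+B_1w+B_2\overline w .
\end{equation}

\begin{theorem}\label{onto}
The operator $L:\cB^m\to\cC^m$ is surjective.
\end{theorem}

For $X=\D$ and $B_1=B_2=0$ this is essentially Wolff's theorem. We combine his duality argument with bounded subharmonic weights, in the spirit of Berndtsson \cite{Be}.

Fix $g\in\cC^m$. Put
$$
\kappa=1+|g|^2+|g_z|+\sum_j\big(|B_j|^2+|(B_j)_z|\big),\qquad
\Lambda=\sup G[\kappa],\qquad \varphi=\Lambda-G[\kappa].
$$
The function $\rho=G[1]$ is smooth on $\overline X$, and $d\rho\ne0$ on $bX$. For small $t>0$ let $X_t=\{\rho>t\}$. Mollify $B_j,g,\varphi$ near $\overline X_t$ in the coordinate $z$, keeping the notation. Then $0\le\varphi\le\Lambda$, and $a=(\Delta\varphi)^{1/2}$ satisfies
\begin{equation}\label{a}
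1,\ |g|,\ |B_j|\le a,\qquad |g_z|,\ |(B_j)_z|\le a^2 .
\end{equation}
The next two lemmas concern these smooth data. Their constants are independent of $t$ and of the mollification.

We use the weight $\psi=e^{\lambda\varphi}$. Since $\Delta\psi=\lambda\psi(a^2+\lambda|\varphi_z|^2)$, for every $C_1$ there is $\lambda$ such that
\begin{equation}\label{psi}
\Delta\psi>C_1(a|\psi_z|+a^2),\qquad 1\le\psi\le e^{\lambda\Lambda}.
\end{equation}

We also need a pointwise identity. Let $v$ be a smooth nowhere zero vector function, and put
$$
V=\log|v|^2,\quad p=\frac{\langle v_z,v\rangle}{|v|^2},\quad
q=\frac{\langle v_{\bar z},v\rangle}{|v|^2},\quad
\sigma=\Big(\frac{|v_z|^2}{|v|^2}-|p|^2\Big)^{1/2}.
$$
Differentiation gives $V_z=p+\overline q$ and $p_{\bar z}-q_z=\sigma^2-|v_{\bar z}|^2/|v|^2+|q|^2$. Hence, if $|v_{\bar z}|\le Ca|v|$, then
\begin{equation}\label{log}
\Delta V\ge2\Re q_z+\sigma^2-Ca^2,\qquad |\nabla v|\le C|v|(\sigma+|V_z|+a).
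\end{equation}

\begin{lemma}\label{max}
If $w$ is continuous on $\overline X_t$ and $Lw=g$ in $X_t$, then $\sup_{X_t}|w|\le C(1+\sup_{bX_t}|w|)$.
\end{lemma}

\begin{proof}
Apply (\ref{log}) to $v=(w,1)$. Here $q=\langle g-B_1w-B_2\overline w,w\rangle/|v|^2$, so $|q_z|\le Ca(\sigma+|V_z|+a)$ by (\ref{a}). Thus $\Delta V\ge-C_1(a|V_z|+a^2)$ for some $C_1$. Take $\psi$ as in (\ref{psi}). At a critical point of $V+\psi$ we have $|V_z|=|\psi_z|$, and so $\Delta(V+\psi)>0$. Therefore $V+\psi$ attains its maximum on the boundary.
\end{proof}

With respect to the pairing $\Re\int v\cdot w$, where $v\cdot w=\sum v_jw_j$, the adjoint equation is
\begin{equation}\label{adj}
v_{\bar z}=B_1^Tv+\overline B_2^{\,T}\overline v .
\end{equation}
The $z$-derivative of its last coefficient is not controlled. We get around this by integrating by parts twice.

\begin{lemma}\label{dual}
If $v$ solves (\ref{adj}) in $X_t$, then for small $t'>t$,
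$$
\Big|\int_{X_{t'}}g\cdot v\Big|\le C\int_{bX_{t'}}|v| .
$$
\end{lemma}

\begin{proof}
All area integrals are over $X_{t'}$. Put $\rho'=\rho-t'$. Let $\chi$ be a fixed cut-off function, equal to 1 near $bX$ and supported where $d\rho\neq0$. Write $1=(\chi/\rho_z)\rho'_z+((1-\chi)/\rho')\rho'$ and integrate by parts. For every smooth $\Phi$ we get
\begin{equation}\label{parts}
\Big|\int\Phi\Big|\le C\int\rho'(|\Phi_z|+|\Phi|).
\end{equation}
By conjugation, the same holds with $\Phi_{\bar z}$ in place of $\Phi_z$.

Apply (\ref{log}) to $v_\eps=(v,\eps)$, $\eps>0$. Put
$$
H=V+\psi,\qquad U=e^{H/2},\qquad \Theta=\sigma+|H_z|+|\psi_z|+a .
$$
Then $|\nabla v|\le C|v_\eps|\Theta$ and $|\nabla U|\le CU\Theta$. Split $q=q_1+q_2$ according to the two terms in (\ref{adj}). By (\ref{a}),
$$
|q_j|\le Ca,\qquad |(q_1)_z|+|(q_2)_{\bar z}|\le Ca\Theta .
$$
We have
$$
\int\rho'U(q_2)_z=-\int\rho'U_zq_2-\int\rho_zUq_2 ,
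$$
and we estimate the last integral by the $\bar z$-version of (\ref{parts}). This yields $|\int\rho'Uq_z|\le C_0\int\rho'Ua\Theta$, with $C_0$ independent of $\lambda$.

By (\ref{log}), and by (\ref{psi}) with $C_1$ large,
$$
\frac{\Delta U}{U}\ge\Re q_z+\frac{\sigma^2}2+\frac{|H_z|^2}4+\frac{\Delta\psi}2-Ca^2
\ge\Re q_z+(C_0+1)a\Theta .
$$
Since $\Delta\rho'<0$, Green's formula now gives
$$
\int\rho'Ua\Theta\le\int\rho'\Delta U\le C\int_{bX_{t'}}U .
$$
By (\ref{parts}) and (\ref{a}), $|\int g\cdot v|\le C\int\rho'|v_\eps|a\Theta$. As $U$ is comparable to $|v_\eps|$, it remains to let $\eps\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{onto}.}
We first solve the mollified equation on $X_t$ with a uniform bound. Suppose that $g$ is not in the $L^4$-closure of the convex symmetric set
$$
\{Lw:\ w\in W^{1,4}(X_t),\ |w|\le R\text{ on }bX_t\}.
$$
By the Hahn--Banach theorem, there is $v\in L^{4/3}(X_t)$ with $\Re\int g\cdot v>1$ and $|\Re\int Lw\cdot v|\le R^{-1}\sup_{bX_t}|w|$ for all $w$. Extend $v$ by zero. Then the two sides of (\ref{adj}) differ by a measure $\mu$ on $bX_t$ of mass at most $C/R$. We claim that
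\begin{equation}\label{trace}
\limsup_{\delta\to0}\ \frac1\delta\int_{X_t\setminus X_{t+\delta}}|v|\le\frac CR .
\end{equation}

Let $\chi$ belong to a fixed partition of unity subordinate to coordinate discs. The finite measure $\nu=(\chi v)_{\bar z}$ is supported in $\overline X_t$, and its restriction to $bX_t$ is $\chi\mu$. For $x$ in the collar $X_t\setminus X_{t+\delta}$, choose an exterior point $x^*$ whose distances from $x$ and from $X_t$ are comparable to $\delta$. The Cauchy transform of $\nu$ is $\chi v$, and it vanishes at $x^*$. Subtracting the values at $x$ and $x^*$, we get
$$
|\chi v(x)|\le C\delta\int\frac{d|\nu|(y)}{|y-x|(\delta+|y-x|)} .
$$
The integral of the last kernel over $x$ in the collar is bounded uniformly in $y$ and $\delta$, and it tends to 0 if $y\notin bX_t$. Dominated convergence proves (\ref{trace}).

Averaging Lemma \ref{dual} over $t'\in(t,t+\delta)$ and using (\ref{trace}) gives $1\le C/R$. So for a fixed large $R$, the function $g$ does lie in the closure above.

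The operator $L:W^{1,4}(X_t)\to L^4(X_t)$ has closed range, because its composition with a right inverse of $\partial_{\bar z}$ is the identity plus a compact operator. By the open mapping theorem, $Lw=g$ has a solution with $|w|\le R+1$ on $bX_t$. By Lemma \ref{max}, $|w|\le C$ in $X_t$.

Now let $t$ and the radius of mollification tend to 0. A weak-$*$ limit $w\in L^\infty(X)$ solves the original equation. Since $w_{\bar z}\in L^2_{\rm loc}$, we have $w\in W^{1,2}_{\rm loc}$. Differentiating the equation gives $|\Delta w|\le C(\kappa+\kappa^{1/2}|\nabla w|)$. Hence $\Delta(|w|^2+C\varphi)\ge c|\nabla w|^2$, and $w\in\cB^m$ by (\ref{Riesz}). \qed

\begin{corollary}\label{jets}
Let $B_1,B_2$ be smooth near distinct points $x_1,\dots,x_s$. Let $w_0$ be smooth near these points, with $Lw_0=O(|z-z(x_i)|^{k+2})$ at each $x_i$. Then there is $w\in\cB^m$ with $Lw=0$ that has the same $k$-jet as $w_0$ at each $x_i$.
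\end{corollary}

\begin{proof}
Cut off $w_0$ outside small neighborhoods of the points. Let $h$ be holomorphic near $\overline X$, with zeros of order $k+1$ at the $x_i$ and no other zeros. Then $L(hw')=hL'w'$, where $L'$ has the coefficients $B_1$ and $(\overline h/h)B_2$. They belong to $\cC$, because a singularity of the type $1/|z|$ has bounded potential. Also $h^{-1}Lw_0\in\cC^m$. Solve $L'w'=h^{-1}Lw_0$ by Theorem \ref{onto} and put $w=w_0-hw'$. Then $Lw=0$, so $w$ is smooth near $x_i$, and $w-w_0=O(|h|)$.
\end{proof}

\section{Deformations of admissible curves}

Let $r$ be the nearest point retraction of a neighborhood of $M$ in $\R^N$ onto $M$. For $p\in M$, let $P(p)=\frac12(I-iJ)\,dr(p)$. This is a projection of $\C^N$ onto $T^{1,0}_pM$ that annihilates $T^{0,1}_pM$. A map $g$ into $M$ is $J$-holomorphic exactly when $P(g)g_{\bar z}=0$.

Fix an admissible curve $f$. For a uniformly small section $\xi$ of $f^*TM$, the map $g=r(f+\xi)$ is $J$-holomorphic if and only if
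$$
\cE(\xi):=P(f)P(g)g_{\bar z}=0 .
$$
We have $\cE(\xi)=\Phi(f,\xi)(f_{\bar z}+\xi_{\bar z})$, where $\Phi$ is a smooth matrix function and $\Phi(p,0)=P(p)$. Therefore
\begin{equation}\label{Taylor}
\cE(\xi)=D\xi+\sum_i\xi_i\Phi_i(f,\xi)\,\xi_{\bar z}+\sum_{i,j}\xi_i\xi_j\Phi_{ij}(f,\xi)\,f_{\bar z},
\end{equation}
where $\Phi_i,\Phi_{ij}$ are smooth and $D\xi=P(f)\xi_{\bar z}+(\Phi_\xi(f,0)\xi)f_{\bar z}$ is the linearized operator.

\begin{proposition}\label{chart}
Let $K\subset X$ be compact. There are a bounded smooth $N\times m$ matrix function $e$ with columns in $f^*T^{1,0}M$, and a $C^\infty$ map $\cF$ from a neighborhood of $0$ in $\cB^m$ to $\cC^m$ with $\cF(0)=0$, that have the following properties. Put $\xi_w=ew+\overline{ew}$ and $f_w=r(f+\xi_w)$.
\begin{itemize}
\item[(i)] If $\cF(w)=0$, then $f_w$ is an admissible $J$-holomorphic curve.
\item[(ii)] The derivative $L=\cF'(0)$ has the form (\ref{L}). Near $K$, the map $\cF$ is a first order differential operator with smooth coefficients.
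\item[(iii)] Near $K$, every smooth section $\xi$ of $f^*TM$ equals $\xi_w$ for a smooth $w$ with $|Lw|\le C|D\xi|$.
\end{itemize}
\end{proposition}

In case (B) the curve need not belong to $\cB^N$, and we need two lemmas. The first one is a variant of Cartan's method of estimating potentials.

\begin{lemma}\label{b}
If $f$ has bounded characteristic, then there is a holomorphic function $b$ on $X$, without zeros on $K$, such that $|b|\le e^{-T_f}$.
\end{lemma}

\begin{proof}
By Ahlfors \cite{Ah}, there is a proper holomorphic map $\pi:X\to\D$; it has finitely many sheets and branch points. Let $\mu=\pi_*(|f_z|^2dA)$. The Green potential of $\mu$ in $\D$ is $T(\zeta)=\sum_{\pi(x)=\zeta}T_f(x)$. Hence $T_f\le T\circ\pi$ and $\int(1-|y|)\,d\mu(y)<\infty$.

Put $R=(1-|\zeta|)/10$. Considering the cases $|\zeta-y|<R$ and $|\zeta-y|\ge R$ separately, we find
$$
\log\Big|\frac{1-\overline y\zeta}{\zeta-y}\Big|-\log^+\frac R{|\zeta-y|}
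\le C\frac{(1-|y|^2)(1-|\zeta|^2)}{|1-\overline y\zeta|^2}
\le C(1-|y|^2)\Re\frac{1+\overline y\zeta}{1-\overline y\zeta}.
$$
So there is a positive harmonic function $h$ in $\D$ such that
$$
T(\zeta)\le h(\zeta)+C\int_0^R\mu(D(\zeta,t))\,\frac{dt}t .
$$

Choose $\eta>0$ so that the mean value inequality applies to discs of mass at most $9\eta$. Divide $\D$ into maximal dyadic squares $Q$ with $\operatorname{diam}Q\le\dist(Q,b\D)$. In each $Q$ mark $\lfloor\mu(Q)/\eta\rfloor$ points, so that every dyadic $Q'\subset Q$ contains at least $\lfloor\mu(Q')/\eta\rfloor$ of them. This is done by passing from small squares to large ones, since the integer part is superadditive. The marked points satisfy the Blaschke condition. Let $\nu$ be their counting measure and $B$ their Blaschke product.

Let $\zeta$ be close to $b\D$. By the mean value inequality for the branches of $f\circ\pi^{-1}$, the radii with $\mu(D(\zeta,t))\le9\eta$ contribute at most a constant to the integral. For any other $t\le R$, cover $D(\zeta,t)$ by at most nine dyadic squares of side in $[t,2t)$, all contained in $D(\zeta,4t)$. Considering the heaviest one, we get $\mu(D(\zeta,t))\le18\eta\,\nu(D(\zeta,4t))$. Moreover,
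$$
\int_0^R\nu(D(\zeta,4t))\frac{dt}t=\int\log^+\frac{4R}{|\zeta-y|}\,d\nu(y)\le-\log|B(\zeta)| .
$$
Thus $T\le C(1+h-\log|B|)$ near $b\D$. This remains true after we remove the finitely many zeros of $B$ in $\pi(K)$. Let $\tilde h$ be conjugate to $h$. We take $b=c\,(Be^{-h-i\tilde h})^l\circ\pi$ with $l$ large and $c>0$ small.
\end{proof}

\begin{lemma}\label{frame}
In case (B), the bundle $E=f^*T^{1,0}M$ has a holomorphic frame $e_0$, with dual frame $\theta_0$, such that $|e_0|+|\theta_0|\le Ce^{CT_f}$.
\end{lemma}

\begin{proof}
The curvature of the pulled back Hermitian metric of $E$ is $O(|f_z|^2)$. Hence $\log|v|-CT_f$ is subharmonic for all local holomorphic sections $v$ of $E$ or $E^*$.

By Donaldson \cite[Theorem 1]{Do}, a holomorphic bundle over a compact Riemann surface with non-empty boundary has a flat Hermitian metric with prescribed smooth boundary values. Let $|\cdot|_t$ be the flat metric on $E|_{\overline X_t}$ equal to $|\cdot|$ on $bX_t$. Locally, the function $\log\max_{v\ne0}(|v|/|v|_t)-CT_f$ is a maximum over parallel unit sections, so it is subharmonic. It is non-positive on $bX_t$, hence in $X_t$. The same holds for $E^*$. Thus
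$$
e^{-CT_f}|v|_t\le|v|\le e^{CT_f}|v|_t .
$$
By Montel's theorem, applied to local parallel orthonormal frames, a subsequence converges as $t\to0$ to a flat metric on $E$ with the same bounds. A flat unitary bundle on $X$ extends to a slightly larger open surface, where it is holomorphically trivial \cite[Theorem 30.4]{Fr}. Restrict a holomorphic frame of this extension to $X$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{chart}.}
In case (A), take $m=N$, $e=P(f)$, and
$$
\cF(w)=\cE(\xi_w)+(I-e)\big((I-e)w\big)_{\bar z}.
$$
Since $f\in\cB^N$, this is a smooth map into $\cC^N$. Its two terms lie in complementary subspaces, so $\cF(w)=0$ implies $\cE(\xi_w)=0$. The identities $e^2=e$ and $e\overline e=0$ give (ii). For (iii), take $w=e\xi$.

In case (B), take $b,e_0,\theta_0$ from the lemmas. We regard covectors as rows in $\C^N$ by composing them with $P(f)$. Since $\Delta e^{-T_f}\ge e^{-T_f}|f_z|^2$, the potential $G[|b|^2|f_z|^2]$ is bounded by (\ref{Riesz}). Also $b\in\cB$, since $\Delta|b|^2=|b'|^2$. By the product rule, $b^2f_{\bar z}\in\cC^N$, and $\xi\mapsto b^2\Psi(f,\xi)$ is a smooth map into $\cB$ for every smooth function $\Psi$.

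In holomorphic charts of $M$ one sees that a holomorphic section $v$ of $E$ or $E^*$, regarded as a $\C^N$-valued function, satisfies
$$
|\Delta v|\le C(|f_z||\nabla v|+|f_z|^2|v|),\qquad\text{so}\qquad
\Delta|v|^2\ge c|\nabla v|^2-C|f_z|^2|v|^2 .
$$
If $|v|\le C|b|$, the second inequality shows that $G[|\nabla v|^2]$ is bounded. The first one then shows that $bv\in\cB^N$. Hence the entries of $b^le_0$ and $b^l\theta_0$ belong to $\cB$ for some $l$.

Take $m=n$ and a large integer $j$, and put
$$
e=b^{j+l}e_0,\qquad \cF(w)=b^{-j-l}\theta_0\,\cE(\xi_w).
$$
For integrable $J$, the linearized operator is the $\bar\partial$-operator of $E$, so $D\xi_w=ew_{\bar z}$. The first term of (\ref{Taylor}) therefore contributes $w_{\bar z}$ to $\cF(w)$. Each of the other terms contains two factors $\xi_w$ or $(\xi_w)_{\bar z}$. Its contribution is thus a sum of smooth maps into $\cC^n$, vanishing to second order at $w=0$, multiplied by monomials $b^\alpha\overline b^{\,\beta}$ with integers $\alpha,\beta$ and $\alpha+\beta\ge j-2l-4$. If this degree is at least 3, the monomials are $C^2$ functions of $b$, and so belong to $\cB$. Hence $\cF$ is smooth and $L=\partial_{\bar z}$. Since $b\neq0$ on $K$, (ii) and (iii) follow.

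In both cases, if $\cF(w)=0$, then $f_w\in W^{1,2}_{\rm loc}$ satisfies the Cauchy--Riemann equations almost everywhere. Locally its values lie in a chart where these equations read $g_{\bar z}=A(g)\overline{g_z}$ with $A$ small. The Calder\'on--Zygmund inequality gives $f_w\in W^{1,p}_{\rm loc}$ for some $p>2$, so $f_w$ is smooth. It is admissible by Lemma \ref{examples}. \qed

\section{Transversality of admissible curves}

This section contains the proofs of Theorems \ref{Thom} and \ref{Whitney}. We write $O(|\sigma|^\infty)$ for a quantity that is $O(|\sigma|^l)$ for every $l$.

\begin{proposition}\label{family}
Let $f\in\cM$ and let $K\subset X^{(s)}$ be compact. There are a continuous family $f_\sigma\in\cM$, defined for $\sigma$ near $0$ in some $\R^d$, with $f_0=f$, and a $C^\infty$ submersion $\Phi$ of a neighborhood of $K\times\{0\}$ in $X^{(s)}\times\R^d$ to $J^k_s(X,M)$, such that
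$$
\|j^k_sf_\sigma-\Phi(\cdot,\sigma)\|_{C^1(K)}=O(|\sigma|^\infty).
$$
\end{proposition}

\begin{proof}
Apply Proposition \ref{chart} to the union $K'\subset X$ of the projections of $K$. In a suitable chart of $M$, the derivatives $\partial_z^j$, $0\le j\le l$, are fibre coordinates on $J^l(X,M)$; see \cite[Section 6]{ST}. So every vertical tangent vector to $J^k(X,M)$ at $j^kf(x)$ lifts to $J^{k+2}(X,M)$. In other words, it is the $k$-jet of a section $\xi$ with $D\xi=O(|z-z(x)|^{k+2})$. By Proposition \ref{chart}(iii), Corollary \ref{jets} and compactness, there are $w_1,\dots,w_d\in\ker L$ such that the multijets of the sections $\xi_{w_i}$ span the vertical tangent space at $j^k_sf(x)$ for all $x\in K$.

By Theorem \ref{onto}, we can determine successively the coefficients $w_\alpha\in\cB^m$ of a formal solution
$$
\sum_i\sigma_iw_i+\sum_{|\alpha|\ge2}\sigma^\alpha w_\alpha
$$
of the equation $\cF=0$. By ellipticity, all the coefficients are smooth in a fixed neighborhood $U$ of $K'$. Borel's lemma gives a smooth map $\sigma\mapsto w(\sigma)\in\cB^m\cap C^\infty(U)$ with this Taylor series. Then $\|\cF(w(\sigma))\|_\cC=O(|\sigma|^\infty)$.

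By the Bartle--Graves theorem \cite{BG}, the surjection $L$ has a continuous, possibly nonlinear, right inverse $\mathcal R$ with $\|\mathcal Rg\|\le C\|g\|$. Near $0$, where $\cF'$ is close to $L$, the map $w\mapsto w-\mathcal R\cF(w)$ reduces $\|\cF(w)\|$ at least by half. Its iterates, starting from $w(\sigma)$, converge uniformly to a continuous family $w^*(\sigma)$ with
$$
\cF(w^*(\sigma))=0,\qquad \|w^*(\sigma)-w(\sigma)\|_\cB=O(|\sigma|^\infty).
$$

Put $f_\sigma=f_{w^*(\sigma)}$. The difference $f_\sigma-f_{w(\sigma)}$ is $O(|\sigma|^\infty)$ in the sup-norm, and it is bounded in every $C^l$ norm near $K'$. By interpolation, it is $O(|\sigma|^\infty)$ in every such norm. Define $\Phi(x,\sigma)$ by applying to $j^k_sf_{w(\sigma)}(x)$ a smooth fibre-preserving retraction onto $J^k_s(X,M)$, defined near this submanifold in the space of all multijets. By the choice of the $w_i$, the map $\Phi$ is a submersion near $K\times\{0\}$.
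\end{proof}

We use the following case of Yomdin's theorem \cite{Yo}. Let $\tau:Z\to\R^d$ be a $C^\infty$ map of a Riemannian manifold, and let $Z_0\subset Z$ be compact. Call $\tau(p)$, $p\in Z_0$, a \emph{$\gamma$-critical value} if $|\nu\circ d\tau(p)|\le\gamma$ for some unit covector $\nu$. Then, for every $\eta>0$, the set of $\gamma$-critical values is covered by $O(\gamma^{1-d-\eta})$ balls of radius $\gamma$ as $\gamma\to0$. In particular, its $\gamma$-neighborhood has measure $O(\gamma^{1/2})$.

\medskip
\noindent{\bf Proof of Theorem \ref{Thom}.}
Let $K\subset X^{(s)}$ and $S_0\subset S$ be compact sets such that, near $S_0$, the manifold $S$ is the zero set of a submersion $\kappa$. Let $\mathcal O(K,S_0)$ be the set of $f\in\cM$ for which $j^k_sf$ is transverse to $S$ at all $x\in K$ with $j^k_sf(x)\in S_0$. This set is open. Transversality to $S$ amounts to membership in countably many such sets. So it suffices to show that, in Proposition \ref{family}, $f_\sigma\in\mathcal O(K,S_0)$ for some arbitrarily small $\sigma$.

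The map $\Theta=\kappa\circ\Phi$ is a submersion near the compact set $Y=(K\times\{0\})\cap\Phi^{-1}(S_0)$. Let $Z=\Theta^{-1}(0)$, let $Z_0$ be a compact neighborhood of $Y$ in $Z$, and let $\tau(x,\sigma)=\sigma$. Put $l=2d+1$.

Suppose that $|\sigma|\le\delta$, where $\delta$ is small, and that $f_\sigma\notin\mathcal O(K,S_0)$. Then there are a point $x$, with $(x,\sigma)$ close to $Y$, and a unit covector $\lambda$ such that
$$
|\Theta(x,\sigma)|+|\lambda\Theta_x(x,\sigma)|\le C\delta^l .
$$
Since $\Theta$ is a submersion, there is a point $(x',\sigma')\in Z_0$ within $C\delta^l$ of $(x,\sigma)$. At this point $|\lambda\Theta_x|\le C\delta^l$, and therefore $\nu=\lambda\Theta_\sigma$ is bounded away from zero. On the tangent space of $Z$ we have $\nu\circ d\tau=-\lambda\Theta_x\,dx$. Hence $\sigma$ lies within $\gamma$ of a $\gamma$-critical value, where $\gamma=C\delta^l$. Such $\sigma$ fill a set of measure $O(\delta^{d+1/2})$, which cannot contain the ball of radius $\delta$. \qed

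\medskip
\noindent{\bf Proof of Theorem \ref{Whitney}.}
We require transversality to three submanifolds:
\begin{itemize}
\item $\{df=0\}\subset J^1_1$, of real codimension $2n>\dim_\R X$;
\item $\{f(x_1)=f(x_2)\}\subset J^0_2$, of codimension $2n$, which exceeds $\dim_\R X^{(2)}$ if $n\ge3$;
\item $\{f(x_1)=f(x_2)=f(x_3)\}\subset J^0_3$, of codimension $4n>\dim_\R X^{(3)}$.
\end{itemize}
A curve transverse to all three is an immersion with the stated self-intersections.

List the corresponding open sets $\mathcal O(K,S_0)$ as $\mathcal O_1,\mathcal O_2,\dots$, and let $\mathcal U_0\subset\cM$ be a small ball centered at $f_0$. By the preceding proof, the center of a ball $\mathcal U_{j-1}$ can be joined, by a path in this ball, to a curve in $\mathcal O_j$. Take a ball $\mathcal U_j$ centered at that curve, of radius less than $2^{-j}$, with closure in $\mathcal U_{j-1}\cap\mathcal O_j$. The centers converge to the required immersion, and the concatenated paths give the homotopy. \qed

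\section{Curves that cannot be approximated by immersions}

In this section we prove Theorem \ref{sharp}. Write $\Sigma=\HH/\Gamma$, where $\HH$ is the upper half-plane and $\Gamma$ is lifted to a subgroup of $SL_2(\R)$. For holomorphic functions $g,F$ with values in $\HH$, put
$$
y=\Im g,\qquad a=\frac{|g'|}{y},\qquad d=\frac{|g-F|^2}{\Im g\,\Im F}.
$$
The function $d$ depends only on the hyperbolic distance between $g$ and $F$. Since $\Delta(-\log y)=a^2/4$, for $g\not\equiv F$ we have
\begin{equation}\label{d}
4\Delta\log d\ge a^2+|F'|^2/(\Im F)^2 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{sharp}(i).}
Suppose that a holomorphic map $g:X\to\Sigma$, $g\neq F$, is uniformly close to $F$. Then $d$, computed with nearby local lifts, is a bounded function on $X$. By (\ref{d}) and (\ref{Riesz}), $F$ has bounded characteristic. So if the characteristic is unbounded, the curve $(F,\dots,F)$ is isolated, and it is not an immersion. The converse follows from Theorem \ref{Whitney}. \qed

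\medskip
For part (ii), consider the almost complex structure on $\HH\times\C$ whose holomorphic curves $(g,u)$ are given by
\begin{equation}\label{model}
g_{\bar z}=0,\qquad u_{\bar z}=\overline{g'}\,\overline u/y .
\end{equation}
Let a matrix $\gamma\in SL_2(\R)$ with lower row $(c_1,c_2)$ act by $(g,u)\mapsto(\gamma g,(c_1g+c_2)u)$. This action preserves (\ref{model}) and the function $y|u|^2$. So the structure descends to the line bundle $(\HH\times\C)/\Gamma$ over $\Sigma$. Differentiating (\ref{model}), we find
\begin{equation}\label{lap}
\Delta u=a^2\big(u+\tfrac i2\overline u\big),\qquad
\Delta(y|u|^2)=y\,|u_z+uy_z/y|^2+\tfrac{11}4a^2y|u|^2 .
\end{equation}
Together with (\ref{d}), this gives
\begin{equation}\label{sub}
\Delta U\ge2a^2U\qquad\text{for } U=y|u|^2\text{ and for }U=d^8 .
\end{equation}

\begin{proposition}\label{rigid}
There are $\delta>0$ and a non-constant holomorphic map $F:\D\to\HH$, with $F'(0)=0$ and $G[|F'|^2/(\Im F)^2](0)<\infty$, such that every solution $(g,u)$ of (\ref{model}) in $\D$ with $d\le\delta^2$ and $y|u|^2\le1$ has $u\equiv0$.
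\end{proposition}

\noindent{\bf Proof of Theorem \ref{sharp}(ii).}
Multiply the right side of (\ref{model}) by a cut-off function of $y|u|^2$ equal to 1 on $[0,1]$. The resulting structure extends to the compactification of the line bundle by a section at infinity. Let $M$ be the fibre product over $\Sigma$ of $n-1$ copies of this manifold. The disc $(F,0,\dots,0)$ projects to a disc of bounded characteristic in $M$. By Proposition \ref{rigid}, every uniformly close disc lifts to a map $(g,0,\dots,0)$. By Hurwitz's theorem, $g'$ has a zero if $g$ is close enough to $F$. \qed

\medskip
We build $F$ by adding terms of very high frequency, as in the approximation of analytic martingales by Bu and Schachermayer \cite{BS}. The characteristic grows quadratically in the size of these terms. With suitably chosen phases, their effect on $u$ through the antilinear term of (\ref{model}) is linear in their size.

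\medskip
\noindent{\bf Proof of Proposition \ref{rigid}.}
The number $\delta$ is a small absolute constant, and $(g,u)$ denotes any solution as in the statement. The constants $C,c$ are absolute. Integrals over the unit circle $\TT$ are taken with respect to normalized length.

\medskip
\emph{One step.} Start with $F_0=i+z^2/2$. Suppose we have a polynomial $F_k$ with $\Im F_k>0$ on $\overline\D$, and a continuous function $\beta_k$ on $\TT$ with $|\beta_k|\le1/2$. We choose, in this order, a Laurent polynomial $Q_k$ close to $\beta_k\Im F_k$ on $\TT$, a small $\varrho_k>0$, a radius $r_k<1$ close to 1, and a large integer $N_k$. We put
$$
F_{k+1}=F_k+Q_kz^{N_k}.
$$
Each choice may depend on all earlier ones, but not on $(g,u)$. In particular, we make $r_{k+1}^{N_k}$ close to 1. We make $Q_kz^{N_k}$ very small for $|z|\le r_k$, and divisible by $z^3$. Then $F=\lim F_k$ maps $\D$ to $\HH$, $F=i+z^2/2+O(z^3)$, and $F$ is as close to $F_k$ on $|z|\le r_k$ as we wish. We write $o(1)$ for errors that can be made arbitrarily small by these choices, uniformly on $\TT$ and in $(g,u)$.

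For $\omega\in\TT$ we have $\Im F_{k+1}/\Im F_k=1+\Im(\beta_k\omega^{N_k})+o(1)$. Since $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$, and $N_k$ is large,
$$
-\int_\TT\log\Im F_{k+1}\le-\int_\TT\log\Im F_k+\int_\TT|\beta_k|^2+o(1).
$$
By Green's formula and Fatou's lemma, the potential in the statement is finite if
\begin{equation}\label{cost}
\sum_k\int_\TT|\beta_k|^2<\infty .
\end{equation}

An estimate \emph{at level $k$} means an estimate for $(g,u)$ at the points $r_k\omega$ in terms of functions of $\omega\in\TT$. To pass from level $k+1$ to level $k$, fix $\omega$ and put
$$
\Omega=r_{k+1}\big(\D\cap D(\omega,\varrho_k)\big),\quad z_0=r_k\omega,\quad
\zeta=(z/r_{k+1})^{N_k},\quad \beta=\beta_k(\omega).
$$
The \emph{outer arc} is the part of $b\Omega$ where $|\zeta|=1$. In computations on $\Omega$ we normalize $F_k(\omega)=i$ by a real affine map of $\HH$; this does not change (\ref{model}). Our order of choices ensures the following.
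\begin{itemize}
\item[(a)] In $\Omega$ we have $g=i+\beta\zeta+h$, where $h$ is holomorphic and $|h|\le Cd^{1/2}+o(1)$. In particular $1/3\le y\le2$.
\item[(b)] Continuous functions on $\TT$ fixed before the choice of $\varrho_k$ are constant up to $o(1)$ along the outer arc. Also $\zeta(z_0)=o(1)$, and the outer arc has harmonic measure $1-o(1)$ at $z_0$.
\item[(c)] Let $U$ be as in (\ref{sub}). Suppose that $U\le W$ at level $k+1$ on a neighborhood of $\omega$, where the size of the neighborhood and the continuous function $W>0$ are fixed before the choice of $\varrho_k$. Then $U\le(1+o(1))W(\omega)$ in $\Omega$.
\end{itemize}
Statement (c) is the Poisson inequality in $|z|<r_{k+1}$ for the subharmonic function $U\le1$.

In the situation of (c), the function $\max\{U/W(\omega)-|g-i|^2/4,\ 1/2\}$ is subharmonic in $\Omega$. This follows from (\ref{sub}), because $|g'|^2\le4a^2$. Hence (a) and (b) give
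\begin{equation}\label{decay}
U(z_0)\le\big(1-|\beta|^2/4+C\sup\nolimits_\Omega|h|+o(1)\big)W(\omega).
\end{equation}

\emph{One round.} Fix a small $\eps$ such that $1/\eps$ is an integer. A round consists of the following four stages, where $k$ always denotes the current index.
\begin{enumerate}
\item Make one step with $\beta_k=0$. Let $E=\{\omega:\omega^{N_k}\in I\}$, where $I\subset\TT$ is a closed arc of measure $\eps^{5/2}$. Choose a continuous function $\chi:\TT\to[0,1]$, equal to 1 near $E$, with $\int\chi\le2\eps^{5/2}$.
\item Define a weight $w$ on $\TT$, initially equal to $(\Im F_k)^{1/2}$. Make $\eps^{-3}$ blocks of steps. A block begins with one step with $\beta_k=0$, after which $w$ is replaced by $w\,\omega^{N_k}$. It continues with $3\eps^{-3}$ steps with $\beta_k=\chi\eps^2w/\overline w$, after each of which $w$ is replaced by $w\,(1+\eps\omega^{N_k})$.
\item Let $R=\log(|w|^2/\Im F_k)$, evaluated at the end of stage 2. Make $\eps^{-6}$ steps with $\beta_k=2\chi\eps^3|R|^{1/2}$.
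\item Make $\lceil C_2\log(1/\eps)\rceil$ steps with $\beta_k=\chi/2$, where $C_2$ is a large absolute constant.
\end{enumerate}

During stage 2, the function $R_k=\log(|w|^2/\Im F_k)$ starts from 0. The first step of a block changes it by $o(1)$. Each of the other $3\eps^{-6}$ steps changes it by
$$
2\log|1+\eps\zeta|-\log(1+\Im\beta_k\zeta)+o(1),\qquad\zeta=\omega^{N_k}.
$$
This increment is $O(\eps)$. So $|R|\le C\eps^{-5}$, and $|\beta_k|\le1/2$ in stage 3. The mean of the increment over $\zeta\in\TT$ is $O(\eps^4)$. Since $N_k$ is large, the numbers $x_k=(\int\chi R_k^2/\int\chi)^{1/2}$ satisfy
$$
x_{k+1}^2\le x_k^2+C\eps^4x_k+C\eps^2 .
$$
Summing over the stage gives $\max x_k\le C\eps^{-2}$. Therefore the round contributes at most
\begin{equation}\label{round}
C\eps^{-2}\int\chi\le C\eps^{1/2}
\end{equation}
to the sum (\ref{cost}).

We now estimate $u$, going through the round backwards. In stages 2--4, estimates at level $k$ are asserted for $\omega\in E_k$. Here $E\subset E_k\subset\operatorname{int}E_{k+1}\subset\{\chi=1\}$ are compact sets, chosen together with $\chi$.

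\medskip
\emph{Stages 4 and 3.} In stage 4 apply (\ref{decay}) to $U=d^8\le1$. If $\delta$ is small, each step gives a factor at most $0.95$. So $d\le\eps^{12}$ at the first level of this stage. By (c) and (a), we then have $d\le2\eps^{12}$ and
\begin{equation}\label{h}
|h|\le C\eps^6
\end{equation}
in the sets $\Omega$ of stages 3 and 2.

In stage 3 apply (\ref{decay}) to $U=y|u|^2\le1$. Each step gives the factor $1-\eps^6|R|+C\eps^6$. Hence $y|u|^2\le Ce^{-|R|}$, and so $|wu|\le C$, at the last level of stage 2.

\medskip
\emph{Stage 2.} We claim that if $|wu|\le A$ at the last level of a block, with a constant $A$ known in advance, then $|wu|\le A/e$ at its first level. Dividing $u$ by $A$, we may take $A=1$. Put
$$
q_t(p)=e^{2t}(\Re p)^2+e^{-2t}(\Im p)^2,\qquad0\le t\le3 .
$$
We show by induction that, after $j\le3\eps^{-3}$ backward steps,
\begin{equation}\label{ellipse}
q_{j\eps^3}(wu)\le1+Cj\eps^4\le2 .
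\end{equation}

Consider the next backward step, and let $t=j\eps^3$. Let $w$ be the weight at level $k$ and put $p=w(\omega)u$. By (\ref{ellipse}) and (c), $|p|\le C$ in $\Omega$. The choice of $\beta$, together with (\ref{model}), (\ref{lap}) and $y=1+O(\eps^2)$, gives
$$
p_{\bar z}=\eps^2\,\overline{\zeta'}\,\overline p+O(\eps^4|\zeta'|+|h'|),\qquad
|\Delta p|\le C(\eps^4|\zeta'|^2+|h'|^2).
$$
Define
$$
\Psi=(1+\eps\zeta)p+\eps^3(1-|\zeta|^2)\overline p,\qquad
\vartheta=\eps^4|\zeta|^2+\eps^{-4}|h|^2 .
$$
In $\Delta\Psi$, the leading part of $\eps\zeta'p_{\bar z}$ cancels the term $-\eps^3|\zeta'|^2\overline p$. Moreover $|\nabla p|\le C(|\nabla\Psi|+\eps|\zeta'|)$. Hence
$$
|\Delta\Psi|\le C\big(\Delta\vartheta+\eps^3|\zeta'||\nabla p|\big)
\le C\big(\Delta\vartheta+\eps^3|\zeta'||\nabla\Psi|\big).
$$
Since $\Delta q_t(\Psi)\ge c|\nabla\Psi|^2-C|\Delta\Psi|$, the function $q_t(\Psi)+C\vartheta$ is subharmonic in $\Omega$. By (\ref{h}), $0\le\vartheta\le C\eps^4$. On the outer arc, $\Psi$ equals $u$ times the weight at level $k+1$, up to $o(1)$. At $z_0$ we have $\Psi=p+\eps^3\overline p+o(1)$, so $q_t(\Psi)=q_{t+\eps^3}(p)+O(\eps^6)$. Now (b) gives (\ref{ellipse}) for $j+1$.

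It remains to treat the first step of the block, where $\beta=0$. Put $p=w(\omega)u$ as before; again $|p|\le C$ in $\Omega$. By (\ref{ellipse}) with $t=3$, we have $|\Re(p\zeta)|\le\sqrt2\,e^{-3}+o(1)$ on the outer arc. For $|\lambda|=1$, let $\Psi=\Re\big((\lambda+\overline\lambda\zeta^2)p\big)$. Then
$$
|\Delta\Psi|\le C(|h'|^2+|h'||\zeta'|)\le C\Delta\vartheta,
$$
and $\Psi=2\Re(\lambda\overline\zeta)\Re(p\zeta)$ on the outer arc. As $\lambda$ is arbitrary, $|p(z_0)|\le2\sqrt2\,e^{-3}+C\eps^4<1/e$. This proves the claim. Applying it to all blocks, we get
\begin{equation}\label{tiny}
y|u|^2\le C\exp(-2\eps^{-3})
\end{equation}
for $\omega\in E$, at the first level of stage 2.

\medskip
\emph{Stage 1.} Now $\omega\in\TT$ is arbitrary, $g=i+h$, and $|h|\le C\delta$. Along with the normalization of $\HH$, rescale $u$ so that $y|u|^2$ is unchanged. Then $V=3-\log|u|^2\ge1$ in $\Omega$. By (\ref{model}) and (\ref{lap}), $|\Delta V|\le C(|h'||V_z|+|h'|^2)$ wherever $u\ne0$.

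Put $Z=V^{9/10}e^{-C_3|h|^2}$. If $C_3|h|\le1$, then
$$
\frac{\Delta Z}Z\le-\frac9{100}\,\frac{|V_z|^2}{V^2}+C|h'|\frac{|V_z|}V+(C-C_3)|h'|^2 ,
$$
with $C$ independent of $C_3$. We fix $C_3$ large and then $\delta$ small. Then $Z$ is positive and superharmonic, with the value $+\infty$ where $u=0$.

The part of the outer arc that corresponds to $E$ has harmonic measure $\eps^{5/2}+o(1)$ at $z_0$, because $N_k$ is chosen after $r_k$. On this part $Z\ge c\,\eps^{-27/10}$ by (\ref{tiny}). Hence $Z(z_0)\ge c\,\eps^{-1/5}$. It follows that
\begin{equation}\label{final}
y|u|^2\le C\exp(-c\,\eps^{-1/5})
\end{equation}
on the whole circle $|z|=r_k$. By (\ref{sub}), the same bound holds inside this circle.

\medskip
Finally, we perform infinitely many rounds, with parameters $\eps_j$ such that $\sum\eps_j^{1/2}<\infty$. By (\ref{round}), condition (\ref{cost}) holds. By (\ref{final}), $u\equiv0$. \qed

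\begin{thebibliography}{99}
\small
\bibitem{Ah} L. Ahlfors, Open Riemann surfaces and extremal problems on compact subregions, Comment. Math. Helv. 24 (1950), 100--134.
\bibitem{BG} R. Bartle and L. Graves, Mappings between function spaces, Trans. Amer. Math. Soc. 72 (1952), 400--413.
\bibitem{Be} B. Berndtsson, $\bar\partial_b$ and Carleson type inequalities, in: Complex Analysis II, Lecture Notes in Math. 1276, Springer, 1987.
\bibitem{BK} F. Bertrand and U. Kuzman, Local approximation of non-holomorphic discs in almost complex manifolds, arXiv:1704.01781.
\bibitem{BS} S. Bu and W. Schachermayer, Approximation of Jensen measures by image measures under holomorphic functions and applications, Trans. Amer. Math. Soc. 331 (1992), 585--608.
\bibitem{Do} S. Donaldson, Boundary value problems for Yang--Mills fields, J. Geom. Phys. 8 (1992), 89--122.
\bibitem{DK} B. Drinovec Drnov\v sek and U. Kuzman, Lelong functional on almost complex manifolds, arXiv:1311.4357.
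\bibitem{DGX} Y.-H. Du, B. Guo and S.-Y. Xie, Analytic construction of rational curves on Fano manifolds, arXiv:2609.11612.
\bibitem{Fr} O. Forster, Lectures on Riemann Surfaces, Springer, 1981.
\bibitem{Fo} F. Forstneri\v c, Holomorphic flexibility properties of complex manifolds, Amer. J. Math. 128 (2006), 239--270.
\bibitem{Fo2} F. Forstneri\v c, Manifolds of holomorphic mappings from strongly pseudoconvex domains, Asian J. Math. 11 (2007), 113--126.
\bibitem{Ga} J. Garnett, Bounded Analytic Functions, Academic Press, 1981.
\bibitem{GG} M. Golubitsky and V. Guillemin, Stable Mappings and Their Singularities, Springer, 1973.
\bibitem{GN} R. Gunning and R. Narasimhan, Immersion of open Riemann surfaces, Math. Ann. 174 (1967), 103--108.
\bibitem{IR} S. Ivashkovich and J.-P. Rosay, Schwarz-type lemmas for solutions of $\bar\partial$-inequalities and complete hyperbolicity of almost complex manifolds, Ann. Inst. Fourier 54 (2004), 2387--2435.
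\bibitem{KZ} S. Kaliman and M. Zaidenberg, A transversality theorem for holomorphic mappings and stability of Eisenman--Kobayashi measures, Trans. Amer. Math. Soc. 348 (1996), 661--672.
\bibitem{Kr} B. Kruglikov, Deformation of big pseudoholomorphic disks and application to the Hanh pseudonorm, arXiv:math/0304166.
\bibitem{MD} D. McDuff, The local behaviour of holomorphic curves in almost complex 4-manifolds, J. Differential Geom. 34 (1991), 143--164.
\bibitem{MS} D. McDuff and D. Salamon, $J$-holomorphic Curves and Symplectic Topology, Amer. Math. Soc., 2004.
\bibitem{Ro} J.-P. Rosay, Pluri-polarity in almost complex structures, arXiv:0902.4452.
\bibitem{Si} J.-C. Sikorav, Some properties of holomorphic curves in almost complex manifolds, in: Holomorphic Curves in Symplectic Geometry, Birkh\"auser, 1994, 165--189.
\bibitem{ST} A. Sukhov and A. Tumanov, Deformations and transversality of pseudo-holomorphic discs, arXiv:0909.4899.
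\bibitem{Ya} S. Yamashita, Functions of uniformly bounded characteristic, Ann. Acad. Sci. Fenn. Ser. A I Math. 7 (1982), 349--367.
\bibitem{Yo} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, Math. Ann. 264 (1983), 495--515.
\end{thebibliography}

\end{document}
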